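# Transition layers of the stochastic Allen–Cahn equation in equilibrium: sharp asymptotics for all system sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-noise law of the number of transition layers under the invariant measure of the one-dimensional stochastic Allen–Cahn equation with boundary values $\mp1$. Otto, Weber and Westdickenberg found this law on the exponential scale, for an even potential, a fixed number of layers and a subcritical system size. We give a formula with relative error $o(1)$, uniformly in the system size and in the number of layers, and we do not assume that the potential is even. Its main factor is the partition function of a Toda chain.

We deduce that, for every system size, the number of layers is close in total variation to the number of jumps of a two-state Markov bridge. For systems of more than logarithmic size we identify exactly when this approximation has small relative error. For even potentials we also find the exact system size up to which the layer positions are Poisson in total variation.

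## 1. Introduction

We consider the equilibrium of the equation
$$\partial_su=\partial_x^2u-V'(u)+\sqrt{2\varepsilon}\,\eta,\qquad x\in(0,\ell),\qquad u(s,0)=-1,\quad u(s,\ell)=1,\tag{1.1}$$
where $\eta$ is space-time white noise and $V$ has two wells of equal depth at $\pm1$. Each passage of $u$ between the wells costs an energy $c_0$ and gains an entropy $\log\ell$. Otto, Weber and Westdickenberg [OWW14] made this balance rigorous. For even $V$, fixed $n$ and $1\ll\ell\lesssim e^{c_0'/\varepsilon}$ with $c_0'<c_0$, they proved that the invariant measure $\mu$ satisfies
$$\mu(\text{at least }2n+1\text{ layers})=\ell^{2n}\exp\Big(-\frac{2nc_0+o(1)}{\varepsilon}\Big).\tag{1.2}$$

Our aim is to replace (1.2) by an asymptotic equality and to remove the restrictions on $n$, $\ell$ and the symmetry of $V$. Two further effects then matter. Layers repel each other at distances of order $|\log\varepsilon|$. In addition, fluctuations inside a well carry a free energy per unit length, which distinguishes the wells when $V$ is not even.

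### 1.1. Set-up and notation

**Assumption 1.1.** The potential $V\ge0$ is smooth, vanishes exactly at $\pm1$, and tends to infinity at infinity. Moreover $\omega_\pm:=\sqrt{V''(\pm1)}>0$.

The reflection $u(x)\mapsto-u(\ell-x)$ exchanges the wells, so we may take $\omega_-\le\omega_+$.

Let $\mathcal W$ be the law of the Brownian bridge from $-1$ to $1$ on $[0,\ell]$ with diffusivity $\varepsilon$. We define $\mu$ as the probability measure with density proportional to $\exp(-\varepsilon^{-1}\int_0^\ell V(u)\,dx)$ with respect to $\mathcal W$. In the setting of [OWW14], this is the invariant measure of (1.1).

**Definition 1.2** ([OWW14]). A *layer* is an interval on which $|u|<1$ and at whose two endpoints $u$ takes the two values $-1$ and $1$. We write $N$ for the number of layers and $\tau_1<\dots<\tau_N$ for their right endpoints.

The number $N$ is odd. Throughout, $k=2n+1$. We set
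$$Z_k(\ell)=\frac{e^{-2/(\varepsilon\ell)}}{\sqrt{2\pi\varepsilon\ell}}\,\mathbb E^{\mathcal W}\Big[\mathbf 1_{N=k}\,e^{-\frac1\varepsilon\int_0^\ell V(u)\,dx}\Big],\qquad\text{so that}\qquad \mu(N=k)=\frac{Z_k(\ell)}{\sum_{j\text{ odd}}Z_j(\ell)}.$$

Let $c_0=\int_{-1}^1\sqrt{2V}$, and let $m$ solve $m'=\sqrt{2V(m)}$ with $m(0)=0$. Then $1\mp m(x)\sim A_\pm e^{-\omega_\pm|x|}$ as $x\to\pm\infty$, for some $A_\pm>0$. Put $a_\pm=\omega_\pm A_\pm^2$ and define $\omega,a,\beta$ by
$$\frac1\omega=\sum_\pm\frac1{2\omega_\pm},\qquad \frac{\log(\omega a)}{\omega}=\sum_\pm\frac{\log(2\omega_\pm a_\pm)}{2\omega_\pm},\qquad\beta=\frac12\Big(1-\frac{\omega_-}{\omega_+}\Big).$$
The relevant scales are
$$D=\frac1\omega\log\frac a\varepsilon,\qquad \lambda=\sqrt{\frac{\omega_-\omega_+}{\pi\varepsilon}}\,(a_-a_+)^{1/4}e^{-c_0/\varepsilon},\qquad \kappa_0^2=\lambda^2\,\Gamma(1+\beta)\Big(\frac{\varepsilon}{2a_+}\Big)^\beta .$$
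The energy of a layer confined to length $t$, and an associated prefactor, are
$$\mathcal E(t)=\min\Big\{\int_0^t\tfrac12(u')^2+V(u)\,dx:\ u(0)=-1,\ u(t)=1\Big\},\qquad J(t)=\Big(\frac{\mathcal E''(t)}{\omega|\mathcal E'(t)|}\Big)^{1/2}.$$

Let $H=-\frac\varepsilon2\partial_u^2+\varepsilon^{-1}V$. Let $H_-$ and $H_+$ be its Dirichlet realizations on $(-\infty,1)$ and $(-1,\infty)$. We call the well at $\pm1$ *soft* if $\omega_\pm=\omega_-$. For a soft well, $E_\pm$ denotes the lowest eigenvalue of $H_\pm$. If $\omega_+>\omega_-$, we put $E_+=\omega_+/2$. In all cases $E_\pm=\omega_\pm/2+O(\varepsilon^{1/5})$, by Lemma 2.2 below. We write
$$E=\min(E_-,E_+),\qquad\Delta=|E_+-E_-|.$$
For even $V$ we have $\beta=\Delta=0$ and $\kappa_0=\lambda$.

**Notation.** Unless stated otherwise, limits are taken as $\varepsilon\downarrow0$, and $k$ and $\ell$ may depend on $\varepsilon$ in any way. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $cB\le A\le CB$. The positive constants $c,C$ depend only on $V$ and on quantities declared to be fixed.

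### 1.2. Main results

The comparison system is a chain of $k$ particles with spacings $y_0,\dots,y_k$ and exponential repulsion, that is, a Toda chain. With the sign $+$ for odd $j$ and $-$ for even $j$, let
$$U_j(y)=E_\pm y+\frac{2a_\pm}{\varepsilon}e^{-\omega_\pm y}\quad(0<j<k),\qquad U_j(y)=E_\pm y+\frac{a_\pm}{\varepsilon}e^{-2\omega_\pm y}\quad(j=0,k).$$
With $y_0=\ell-y_1-\dots-y_k$, its partition function is
$$\bar Z_k(\ell)=\frac{(\omega_-\omega_+)^{1/4}}{\sqrt{\pi\varepsilon}}\,\lambda^k\int_{\mathbb R^k}e^{-\sum_{j=0}^kU_j(y_j)}\,dy_1\cdots dy_k .$$

**Theorem 1.3.** *There are functions $r_\varepsilon:(0,\infty)\to\mathbb R$ with $\sup_t|r_\varepsilon(t)|\to0$ such that, uniformly over all $\ell>0$ and all odd $k\geq1$, with $t=\ell/k$,*
$$Z_k(\ell)\sim\bar Z_k(\ell)\,J(t)\exp\Big(-\frac k\varepsilon\big(\mathcal E(t)-c_0-ae^{-\omega t}\big)+k\,r_\varepsilon(t)\Big).\tag{1.3}$$
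*Consequently $\mu(N=k)$ is, with the same uniformity, asymptotic to the right-hand side divided by its sum over odd $k$.*

The correction $r_\varepsilon$ depends on $k$ and $\ell$ only through $\ell/k$. It is defined in (4.1) through solutions of an ordinary differential equation, and we do not give a closed form or a rate for it. For bounded $k$ it disappears. To state the result in that case, put
$$M_k(\ell)=\frac1{(n!)^2}\int_0^\ell s^n(\ell-s)^ne^{-\Delta s}\,ds,\qquad \gamma_0^2=\frac{\sqrt{\omega_-\omega_+}\;\Gamma(1+\beta/2)}{\varepsilon\sqrt\pi\;\Gamma((1+\beta)/2)} .$$

**Corollary 1.4.** *Fix $k=2n+1$.*

*(i) With $t=\ell/k$,*
$$Z_k(\ell)\sim\begin{cases}\gamma_0\,\kappa_0^k\,e^{-E\ell}M_k(\ell-kD)&\text{if }\ell-kD\to+\infty,\\[2pt] \bar Z_k(\ell)&\text{if }\ell-kD=O(1),\\[2pt] J(t)\sqrt{\omega/(4\pi\varepsilon k)}\;e^{-k\mathcal E(t)/\varepsilon}&\text{if }\ell-kD\to-\infty.\end{cases}$$

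*(ii) If $\Xi:=\kappa_0^2\,\ell\,(1+\min(\ell,1/\Delta))\to0$, then $\mu(N\ge k)\sim\mu(N=k)\sim Z_k(\ell)/Z_1(\ell)$.*

For even $V$, in the range $\ell-(2n+1)D\to\infty$ and $\lambda\ell\to0$, this sharpens (1.2) to
$$\mu(N\ge2n+1)\sim\lambda^{2n}\,\frac{(\ell-(2n+1)D)^{2n+1}}{(2n+1)!\,(\ell-D)}.\tag{1.4}$$
For $V=(1-u^2)^2/4$ the constants are $\omega=\sqrt2$, $a=8\sqrt2$ and $\lambda=2^{7/4}(\pi\varepsilon)^{-1/2}e^{-2\sqrt2/(3\varepsilon)}$.

For general $V$, when $\ell\gg D$ and $\Xi\to0$, the probability in (ii) is $\asymp\Xi^n$. Thus **(1.2) fails when $\omega_-\ne\omega_+$**: the entropy factor is $\ell^n$, and the critical size is $e^{2c_0/\varepsilon}$ on the exponential scale.

The second theorem gives a simpler description, again with no upper bound on $\ell$. For $\kappa>0$ let
$$\Omega=\sqrt{\kappa^2+\Delta^2/4},\qquad\rho=\frac{\kappa^2}{\Omega},\qquad \Pi(k)=\frac{\kappa^kM_k(\ell)}{\sum_{j\text{ odd}}\kappa^jM_j(\ell)} .$$
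Then $\Pi$ is the law of the number of jumps on $[0,\ell]$ of a two-state Markov chain with rates $\Omega\pm\Delta/2$, conditioned to end in the state opposite to its initial one.

**Theorem 1.5.** *There is $\kappa\sim\kappa_0$, depending only on $\varepsilon$ and $V$, with the following properties.*

*(i) $\sup_{\ell>0}d_{\rm TV}\big(\mu(N\in\cdot),\Pi\big)\to0$.*

*(ii) If $\ell\gg|\log\varepsilon|$, then*
$$\mu(N=k)\sim\Pi(k)\qquad\text{if and only if}\qquad|\log\varepsilon|\,(k-\rho\ell)^2\ll\ell .$$

For even $V$ we have $\rho=\kappa\sim\lambda$ and
$$\Pi(k)=\frac{(\rho\ell)^k}{k!\,\sinh(\rho\ell)}.$$
The hypothesis $\ell\gg|\log\varepsilon|$ in (ii) is the right one for this formula. Indeed, if $\ell=\alpha D$ with fixed $\alpha>k\ge3$, then (1.4) gives $\mu(N=k)/\Pi(k)\to(1-k/\alpha)^k/(1-1/\alpha)<1$.

When $\omega_-<\omega_+$, it is the number of *pairs* $(N-1)/2$ that is asymptotically Poisson, with mean $\rho\ell/2\sim2\kappa_0^2\ell/(\omega_+-\omega_-)$; see Remark 5.1.

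The last theorem concerns the positions of all layers jointly.

**Theorem 1.6.** *Let $V$ be even and $\ell\gg|\log\varepsilon|$. Let $\mathcal P$ be the law of a Poisson process of intensity $\rho$ on $[0,\ell]$, conditioned to have an odd number of points. The total variation distance between $\mathcal P$ and the law of $\{\tau_1,\dots,\tau_N\}$ tends to zero if and only if $\rho^2\ell\,|\log\varepsilon|\to0$.*

### 1.3. Methods: layers, gaps and tilting

Cutting a path at the endpoints of its layers expresses $Z_k$ exactly as a convolution of $k$ *layers* and $k+1$ *gaps*. After exponential tilting, a layer is a sum of independent exponential variables and a gap is a mixture of exponential variables. This structure controls the characteristic functions for every tilt, so a single local limit theorem covers both compressed and dilute configurations.

It then suffices to know the Laplace transforms on the real axis. For a gap, we use the harmonic approximation. For a layer, the eigenvalues determine the logarithm of the transform up to an affine function, and a WKB estimate fixes that function.

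### 1.4. Background literature and related results

The closest result is due to Bertini, Buttà and Di Gesù [BBD24], who treat the quartic potential with free boundary conditions. They obtain the sharp probability $(\lambda\ell)^n/n!$ for $L^p$ neighbourhoods of profiles with a fixed number $n$ of interfaces, in the range $\varepsilon^{-2}\ll\ell\ll1/\lambda$. On the scale $1/\lambda$ they prove weak convergence to a symmetric two-state chain. They note that their sharp estimate does not extend to Dirichlet conditions, and they expect any power-law growth of $\ell$ to suffice. For the boundary conditions and layer count of [OWW14], our results show that the threshold is logarithmic and describe what happens below it.

Poisson statistics on the tunnelling scale go back to [JMS81] and, for Kac models, to [COP93]. Shapiro [Sh26] recently established a Poisson law for instantons in symmetric double wells using a one-passage decomposition. Thus neither the Poisson limit on that scale nor the constant $\lambda$ is new. The sensitivity of tunnelling to asymmetry is also a theme of [JMS81]. To our knowledge, the uniformity in both $k$ and $\ell$, the sharp multi-layer asymptotics at and below the logarithmic scale, the non-symmetric formulas and the two optimal ranges are new.

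For a single layer, Weber [We10] proved concentration on algebraically long intervals. Bertini, Brassesco and Buttà [BBB08] found the law of its position at $\ell=D+O(1)$; their density is the integrand of $\bar Z_1$. Concentration and positions of sine-Gordon multi-kinks are studied in [SSS26].

Several tools are borrowed. The factorization of passage times into sums and mixtures of exponentials belongs to the theory of Kent and Yamazato [Ke82, Ya90]. Exponential instanton interactions and the resulting Gamma functions appear in the formal calculus of Bogomolny and Zinn-Justin [Bo80, ZJ81]. There the interaction is attractive, whereas here it is repulsive because a layer must reach $\pm1$. Related Gumbel laws for transition lengths are in [CGLM12]. We also use the saddle point method [Da54], the localization argument of [Si83], and the Liouville–Green estimate [Ol74].

### 1.5. Organization

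Sections 2 and 3 state the deterministic and probabilistic lemmas. Section 4 proves Theorem 1.3 and Corollary 1.4. Section 5 proves Theorems 1.5 and 1.6. The lemmas are proved in Section 6.

## 2. Deterministic preliminaries

For $p>0$ let
$$W(p)=\int_{-1}^1\sqrt{2(V(u)+p)}\,du,\qquad\bar W(p)=c_0+\frac p\omega\Big(1+\log\frac{\omega a}p\Big).$$
The maximum of $\bar W(p)-pt$ equals $c_0+ae^{-\omega t}$ and is attained at $p=\omega ae^{-\omega t}$.

**Lemma 2.1** (Energy). *We have $|W''(p)|\asymp p^{-1}(1+p)^{-1/2}$ and $|W'''(p)|\le2|W''(p)|/p$. As $p\downarrow0$, $W(p)-\bar W(p)=o(p)$. Moreover,*
$$\mathcal E(t)=\max_{p>0}\,(W(p)-pt),\qquad J(t)=\big(\omega\,p(t)\,|W''(p(t))|\big)^{-1/2},$$
*where the maximizer $p(t)$ is decreasing. As $t\to\infty$, we have $p(t)\sim\omega ae^{-\omega t}$, $\mathcal E(t)-c_0\sim ae^{-\omega t}$ and $J(t)\to1$.*

**Lemma 2.2** (Eigenvalues). *Let $I$ be $(-1,1)$, $(-\infty,1)$ or $(-1,\infty)$. For each sign, list the numbers $\omega_\pm(i+\frac12)$, over all integers $i\geq0$ if $\pm1\in I$ and over odd $i\geq 1$ if $\pm1\in\partial I$. For fixed $j$, the $j$-th Dirichlet eigenvalue of $H$ on $I$ is within $O(\varepsilon^{1/5})$ of the $j$-th smallest entry of the combined list.*

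Let $\vartheta_z$ solve $(H+z)\vartheta_z=0$ with $\vartheta_z(-1)=0$ and $\vartheta_z'(-1)=1$. Let $b_1<b_2<\cdots$ be the Dirichlet eigenvalues of $H$ on $(-1,1)$. The function $z\mapsto\vartheta_z(1)$ is entire of order $1/2$, with simple zeros at the points $-b_j$. Hadamard's theorem gives
$$q(z):=\frac{\varepsilon}{2\vartheta_z(1)}=q(0)\prod_{j\geq1}(1+z/b_j)^{-1}.\tag{2.1}$$
From now on we use the abbreviations
$$\zeta=z+E,\qquad\zeta_\pm=z+E_\pm,\qquad\theta_\pm=\frac{\zeta_\pm}{2\omega_\pm}.$$
Thus $\{\zeta_-,\zeta_+\}=\{\zeta,\zeta+\Delta\}$. We compare $q$ with
$$\bar q(z)=e^{-c_0/\varepsilon}\prod_\pm\frac{(\omega_\pm a_\pm)^{1/4}}{\sqrt\pi}\,\Gamma\big(\theta_\pm+\tfrac12\big)\Big(\frac\varepsilon{a_\pm}\Big)^{\theta_\pm}.\tag{2.2}$$

**Lemma 2.3** (Layers).

*(i) For $z\ge C$, uniformly in $\varepsilon\le1$,*
$$\log q(z)=\tfrac12\log(2\varepsilon z)-\varepsilon^{-1}W(\varepsilon z)+O(1/z).$$
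*The same holds for $\bar q$ and $\bar W$, with an additional error $o(1)$, as long as $\varepsilon z$ is bounded.*

*(ii) The function $\log(q/\bar q)$ and its first two derivatives tend to zero locally uniformly on $z>-3\omega_-/2$.*

## 3. Probabilistic preliminaries

### 3.1. Layers and gaps

By (2.1), $q$ is the Laplace transform of a function $Q\ge0$ on $(0,\infty)$. Let $G_\pm(x)=e^{-xH_\pm}(\pm1,\pm1)$ be the diagonal heat kernels, with Laplace transforms $g_\pm$.

**Lemma 3.1** (Factorization). *Let $F_\pm=Q*G_\pm$, $\tau_0=0$, and $Z=\sum_kZ_k$. On $\{N=k\}$, the density of $(\tau_1,\dots,\tau_k)$ is*
$$Z(\ell)^{-1}F_-(\tau_1-\tau_0)F_+(\tau_2-\tau_1)\cdots F_-(\tau_k-\tau_{k-1})\,G_+(\ell-\tau_k).$$
*Moreover, $Z_k=Q^{*k}*(G_-*G_+)^{*(n+1)}$.*

The model gaps and their Laplace transforms are
$$\bar G_\pm(x)=\sqrt{\frac{\omega_\pm}{\pi\varepsilon}}\,\frac{e^{-E_\pm x}}{\sqrt{1-e^{-2\omega_\pm x}}},\qquad \bar g_\pm(z)=\frac1{2\sqrt{\omega_\pm\varepsilon}}\,\frac{\Gamma(\theta_\pm)}{\Gamma(\theta_\pm+\frac12)}.\tag{3.1}$$

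**Lemma 3.2** (Gaps). *Uniformly in $x>0$,*
$$|G_\pm(x)-\bar G_\pm(x)|\le o(1)\,\varepsilon^{-1/2}(1+x^{-1/2})\,e^{-Ex-c(E_\pm-E)x}.\tag{3.2}$$
*For a soft well, $G_\pm\sim\bar G_\pm$ uniformly, and*
$$e^{E_\pm x}G_\pm(x)=w_\pm(1+R_\pm(x)),\qquad w_\pm\sim\sqrt{\omega_\pm/(\pi\varepsilon)},\qquad0\le R_\pm(x)\le Cx^{-1/2}e^{-cx}.\tag{3.3}$$

The function $\bar q$ is the two-sided Laplace transform of a positive function $\bar Q$ on $\mathbb R$, a convolution of two exponentially weighted Gumbel densities. The Toda chain has the same factorization as $Z_k$:
$$\bar Z_k=\bar Q^{*k}*(\bar G_-*\bar G_+)^{*(n+1)}.\tag{3.4}$$
To see this, note that the transform of $e^{-U_j}$ is $\frac1{2\omega_\pm}\Gamma(\theta_\pm)(\varepsilon/a_\pm)^{\theta_\pm}$ for $j=0,k$. For the other $j$ it is $\frac1{\omega_\pm}\Gamma(2\theta_\pm)(\varepsilon/2a_\pm)^{2\theta_\pm}$. By the duplication formula, the transform of $\bar Z_k$ is therefore $\bar q^{\,k}(\bar g_-\bar g_+)^{n+1}$.

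### 3.2. Tilting and a local limit theorem

For $z>-E$ and any of the functions $f$ above, let $f^z$ be the probability density proportional to $e^{-zx}f(x)$. Set
$$g=\sqrt{g_-g_+},\qquad K=\log(qg).$$
Then
$$Z_k(\ell)=g(z)\,e^{kK(z)+z\ell}\,Z_k^z(\ell).\tag{3.5}$$
Here $Z_k^z$ is the density of a sum of independent variables: $k$ layers with density $Q^z$, and $n+1$ gaps with each of the densities $G_\pm^z$.

**Lemma 3.3** (Tilted laws). *Let $\Phi_s(x)=(s^{-1}+s^{-1/2})^{-1}(1+x^{-1/2})e^{-csx}$ for $x>0$.*

*(i) Uniformly in $z>-E$, we have $g_\pm\sim\bar g_\pm$ and*
$$c\zeta_\pm e^{-2\zeta_\pm x}\le\bar G^z_\pm(x)\le C\Phi_{\zeta_\pm}(x),\qquad|G_\pm^z-\bar G_\pm^z|\le o(1)\Phi_{\zeta_\pm},\qquad\Phi_{\zeta_-}*\Phi_{\zeta_+}\le C\zeta .$$
*In particular, $Z_k^z\le C\zeta$. Each moment of $\zeta_\pm$ times a gap is bounded and differs by $o(1)$ from its model counterpart.*

*(ii) Uniformly in $0\le\zeta\le1$, the density $Q^z$ is bounded, has mean $D+O(1)$ and variance $O(1)$, and satisfies $\|Q^z-\bar Q^z\|_{L^1}\to0$.*

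We use three families of the form (3.5). The first is the true one. The second is the Toda family, marked by bars. The third is the two-state family, marked by circles:
$$Z_k^\circ(\ell)=e^{-E\ell}\kappa^kM_k(\ell),\qquad q^\circ=\kappa,\qquad g^\circ=(\zeta(\zeta+\Delta))^{-1/2}.$$
Its layers have length zero and its gaps are exponential.

**Lemma 3.4** (Local limit theorem). *In each family, $\zeta^2K''(z)\ge c$. For every $t>0$, the minimum*
$$\Lambda(t)=\min_{z>-E}\,(K(z)+zt)$$
*is attained at a unique point $z(t)$. If $B:=k\zeta^2K''(z)\to\infty$ at $z=z(t)$, then*
$$Z_k(kt)\sim\frac{g(z)\,e^{k\Lambda(t)}}{\sqrt{2\pi kK''(z)}}.\tag{3.6}$$

## 4. Proof of Theorem 1.3: Comparison with the Toda chain

Define
$$r_\varepsilon(t)=\Lambda(t)-\bar\Lambda(t)+\varepsilon^{-1}\big(\mathcal E(t)-c_0-ae^{-\omega t}\big).\tag{4.1}$$
We must show that $r_\varepsilon(t)\to0$ and
$$Z_k(kt)\sim\bar Z_k(kt)\,J(t)\,e^{k(\Lambda(t)-\bar\Lambda(t))}\tag{4.2}$$
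along every sequence of parameters with $\varepsilon\to0$. Passing to subsequences, we may assume that $k$ is constant or tends to infinity. We may also assume that $t-D$ tends to $-\infty$ or is bounded below.

**Step 1: Compressed layers.** Suppose $t-D\to-\infty$. Lemma 2.1 gives $p(t)\ge ce^{-\omega t}$, so $z_0:=p(t)/\varepsilon\to\infty$. With $v_0=\varepsilon|W''(p(t))|$, we have
$$z_0^2v_0\asymp z_0(1+\varepsilon z_0)^{-1/2}\to\infty.$$
For $z\to\infty$, Lemma 3.3 and (3.1) give $g(z)\sim(2\varepsilon z)^{-1/2}$. Hence, by Lemma 2.3(i), $K(z)=-\varepsilon^{-1}W(\varepsilon z)+o(1)$ uniformly for $z\ge z_0/2$.

Put $z_y=z_0+y/\sqrt{v_0}$. Taylor's formula and the bound on $W'''$ show that, for every $y\in\mathbb R$,
$$K(z_y)+tz_y+\varepsilon^{-1}\mathcal E(t)\to y^2/2 .$$
The exponential of twice the left-hand side is the Laplace transform in $y$ of a positive measure. Pointwise convergence of such transforms gives local bounds on vertical strips. By Vitali's theorem, the convergence is therefore locally uniform with all derivatives.

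It follows that $z(t)\sim z_0$ and $K''(z(t))\sim v_0$, and that
$$\Lambda(t)=-\varepsilon^{-1}\mathcal E(t)+o(1),\qquad\frac{g(z(t))}{\sqrt{K''(z(t))}}\sim J(t)\sqrt{\frac\omega{2\varepsilon}}.\tag{4.3}$$
The same argument applies to the Toda family, with $\bar W$ in place of $W$. Its maximizer $\omega ae^{-\omega t}$ is bounded, as Lemma 2.3(i) requires. We obtain (4.3) with $c_0+ae^{-\omega t}$ in place of $\mathcal E(t)$ and $1$ in place of $J(t)$.

Thus $r_\varepsilon(t)\to0$. In both families $B\to\infty$ whatever $k$ is, so (4.2) follows from Lemma 3.4.

**Step 2: Dilute layers.** Suppose from now on that $t\ge D-T$, with $T>0$ fixed. By Lemma 2.1, $J(t)\to1$ and the last term of (4.1) tends to zero.

Formulas (2.2) and (3.1) give
$$\bar K(z)=\text{const}+\sum_\pm\Big(\tfrac12\log\Gamma(\theta_\pm)+\tfrac12\log\Gamma(\theta_\pm+\tfrac12)+\theta_\pm\log\frac\varepsilon{a_\pm}\Big).$$
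Hence $-\bar K'(z)-D\to-\infty$ as $z\to\infty$, uniformly in $\varepsilon$. So $\bar\zeta:=\bar z(t)+E$ is bounded. For bounded $\zeta>0$, the same formulas give
$$\zeta^2\bar K''\asymp1,\qquad\zeta^3|\bar K'''|+\zeta|(\log\bar g)'|\le C.$$
In that range, Lemmas 2.3(ii) and 3.3(i) give $\zeta^i\partial_z^i(K-\bar K)\to0$ uniformly, for $i=0,1,2$.

Consequently, for each fixed $\delta\in(0,1)$, the function $K'+t$ eventually changes sign between $\zeta=(1-\delta)\bar\zeta$ and $\zeta=(1+\delta)\bar\zeta$. Thus $z(t)+E\sim\bar\zeta$, and
$$\Lambda(t)-\bar\Lambda(t)\to0,\qquad g(z(t))\sim\bar g(\bar z(t)),\qquad K''(z(t))\sim\bar K''(\bar z(t)).$$
This proves $r_\varepsilon(t)\to0$. If $k\to\infty$, Lemma 3.4 again gives (4.2).

**Step 3: Finitely many dilute layers.** It remains to prove $Z_k(\ell)\sim\bar Z_k(\ell)$ when $k$ is fixed and $y:=\ell-kD\ge-kT$.

In the tilted Toda family, single out one gap with $\zeta_\pm=\zeta$. Let $X$ be the sum of the other gaps and $Y$ the sum of the layers. By Lemma 3.3(i), there is $C_0=C_0(k)$ such that $\mathbb P(X\le C_0/\zeta)\ge\frac12$ for every $\zeta>0$. Choose
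$$\zeta=\frac{C_0}{C_0+\max(y,0)}\in(0,1].$$
By (2.2), $Y-kD$ is a sum of log-gamma variables whose parameters and shifts stay in compact sets. With probability at least $c$, it lies in $[-C_0-kT-1,\,-C_0-kT)$.

On the intersection of these two independent events, $0<\ell-X-Y\le C/\zeta$. The lower bound on the remaining gap density yields
$$\bar Z_k^z(\ell)\ge c\zeta .$$

Now replace the factors of $Z_k^z$ by their model counterparts one at a time. Replacing a layer changes the convolution by at most $\|Q^z-\bar Q^z\|_{L^1}\,C\zeta=o(\zeta)$, since a pair of opposite gaps has density at most $C\zeta$. When a gap is replaced, pair it with a gap of the opposite sign. The change is then at most $o(1)\|\Phi_{\zeta_-}*\Phi_{\zeta_+}\|_\infty=o(\zeta)$.

Hence $Z_k^z(\ell)\sim\bar Z_k^z(\ell)$. Since $ge^{kK}\sim\bar ge^{k\bar K}$ for fixed $k$, identity (3.5) completes the proof. ∎

**Proof of Corollary 1.4.** (i) The third case follows from (3.6) and (4.3), and the second from Step 3. For the first, put
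$$\gamma(\zeta)=\sqrt{\zeta_-\zeta_+}\,g(z),\qquad\bar\gamma(\zeta)=\sqrt{\zeta_-\zeta_+}\,\bar g(z),$$
extended continuously to $\zeta=0$. By (2.2) and (3.1),
$$(\bar q\bar\gamma)^2=\lambda^2\prod_\pm\Gamma(1+2\theta_\pm)\Big(\frac\varepsilon{2a_\pm}\Big)^{2\theta_\pm},\qquad \bar q\bar\gamma^2=\text{const}\cdot\prod_\pm\Gamma(1+\theta_\pm)\Big(\frac\varepsilon{a_\pm}\Big)^{\theta_\pm}.$$
Since $\Delta/\omega_+=\beta+O(\varepsilon^{1/5})$, Lemmas 2.3 and 3.3 give
$$\gamma(0)\sim\bar\gamma(0)\sim\gamma_0,\qquad q(-E)\gamma(0)\sim\bar q(-E)\bar\gamma(0)\sim\kappa_0.\tag{4.4}$$

As a function of $\zeta$, the transform of $e^{E\ell}\bar Z_k(\ell)$ is $\bar q^{\,k}\bar\gamma^{k+1}(\zeta(\zeta+\Delta))^{-n-1}$. The last factor is the transform of $M_k$, extended by zero to negative arguments. By the product formulas above, $\bar q^{\,k}\bar\gamma^{k+1}$ divided by its value at $\zeta=0$ is the transform of a variable $kD+Y$. Here $Y$ is a sum of log-gamma variables with bounded moments. Therefore
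$$e^{E\ell}\bar Z_k(\ell)\sim\gamma_0\kappa_0^k\,\mathbb E\,M_k(y-Y),\qquad y=\ell-kD.$$
The function $M_k(s)$ is nondecreasing and $M_k(s)/s^k$ is nonincreasing for $s>0$. So
$$(1-|Y|/y)_+^k\le \frac{M_k(y-Y)}{M_k(y)}\le(1+|Y|/y)^k .$$
Letting $y\to\infty$ and using Step 3 proves the first case.

(ii) Write $\tilde f(x)=e^{Ex}f(x)$. Lemma 3.2 and (3.1) give
$$(\tilde G_-*\tilde G_+)(x)\asymp\varepsilon^{-1}\big(1+\min(x,1/\Delta)\big).$$
Indeed, if both wells are soft, the two factors are comparable to $\varepsilon^{-1/2}(1+x^{-1/2})$ and to this function times $e^{-\Delta x}$. Otherwise $\Delta\asymp1$, and $\tilde G_+\le C(\varepsilon x)^{-1/2}e^{-cx}$, with a matching lower bound on $(0,2]$.

The right-hand side is nondecreasing in $x$, and $\tilde G_-*\tilde G_+$ is a convolution factor of every $\tilde Z_j$. Hence, with $C$ independent of $j$,
$$\tilde Z_j(\ell')\le C\tilde Z_j(\ell)\qquad(\ell'\le\ell).\tag{4.5}$$
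Also $\tilde Z_{j+2}=\tilde Z_j*\tilde Q*\tilde Q*\tilde G_-*\tilde G_+$, and $(\int\tilde Q)^2=q(-E)^2\asymp\varepsilon\kappa_0^2$ by (4.4). Thus $Z_{j+2}(\ell)\le C\,\Xi\,Z_j(\ell)$ for all odd $j$. Summing the geometric series proves (ii). ∎

## 5. Proofs of Theorems 1.5 and 1.6: The two-state law and the layer positions

**Proof of Theorem 1.5.**

**Step 1: Behaviour near the pole.** Write
$$K(z)=h(\zeta)-\tfrac12\log(\zeta(\zeta+\Delta)),\qquad h(\zeta)=\log(q(z)\gamma(\zeta)).$$
For a soft well, (3.3) gives $\zeta_\pm g_\pm=w_\pm(1+\zeta_\pm\hat R_\pm(\zeta_\pm))$, where the hat denotes the Laplace transform. For a well that is not soft, $\zeta_+\ge c$, the function $g_+$ decreases, and Lemma 3.3(i) bounds its logarithmic derivatives. Together with Lemma 3.3(ii) and (4.4), this gives
$$e^{h(0)}\sim\kappa_0,\qquad h'=-D+O(1),\qquad h''=O(1)\qquad\text{on }[0,1],\tag{5.1}$$
and
$$\gamma(\zeta)\le\gamma(0)(1+C\zeta)\qquad(\zeta\ge0).\tag{5.2}$$

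In the two-state family, independently of $\kappa$,
$$t^\circ(\zeta):=-(K^\circ)'=\tfrac12\big(\zeta^{-1}+(\zeta+\Delta)^{-1}\big),\qquad (K^\circ)''=\tfrac12\big(\zeta^{-2}+(\zeta+\Delta)^{-2}\big).$$
Regard the second quantity as a function $v^\circ$ of the first. Then $v^\circ(t)\asymp t^2$ and $(v^\circ)'(t)\asymp t$.

Fix a small $\delta>0$ and let $t\ge D/\delta$. By (5.1), the true saddle point has $\zeta\le1$ and satisfies
$$t^\circ(\zeta)=t-D+O(1),\qquad K''(z(t))=v^\circ(t-D+O(1))+O(1).\tag{5.3}$$
In particular, $v^\circ(t)-K''(z(t))\asymp Dt$.

**Step 2: Choice of $\kappa$.** Let $z_*=\zeta_*-E$ be the zero of $K$, and put $\rho=-1/K'(z_*)$. By (5.1), $\zeta_*\le e^{h(0)}$ is exponentially small, $\rho\asymp\zeta_*$, and $\zeta_*(\zeta_*+\Delta)\sim\kappa_0^2$.

Define $\zeta_\circ$ by $t^\circ(\zeta_\circ)=1/\rho$, and set $\kappa^2=\zeta_\circ(\zeta_\circ+\Delta)$. Then $\Omega=\zeta_\circ+\Delta/2$ and $\rho=\kappa^2/\Omega$, in agreement with the earlier notation. By (5.3),
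$$0<\sigma:=\zeta_*-\zeta_\circ\le C\rho^2D.\tag{5.4}$$
Hence $\kappa\sim\kappa_0$.

For $x=1/t$, let $f(x)=x\Lambda(1/x)=\min_z(xK(z)+z)$, and define $f^\circ$ in the same way. Differentiation gives
$$f'(x)=K(z(t)),\qquad f''(x)=-t^3/K''(z(t)).$$
Put $S=f^\circ-f+\sigma$. Our choice of $\kappa$ ensures $S(\rho)=S'(\rho)=0$. By Step 1, $S''\asymp D$ on $(0,\delta/D]$. Therefore
$$S(x)\asymp D(x-\rho)^2\qquad(0<x\le\delta/D).\tag{5.5}$$

In Steps 3–5, assume $\ell\gg D$ and define
$$\mathcal R_k=\frac{Z_k(\ell)}{\gamma(0)\,e^{\sigma\ell}\,Z_k^\circ(\ell)}.$$

**Step 3: If $kD/\ell\to0$, then $\mathcal R_k\sim e^{-\ell S(k/\ell)}$.** The claim is equivalent to
$$Z_k(\ell)/Z_k^\circ(\ell)\sim\gamma(0)\,e^{k(\Lambda(t)-\Lambda^\circ(t))},\qquad t=\ell/k.$$
By (5.3), the values of $\zeta$ at the two saddle points are asymptotic to each other and are $o(1/D)$. The two second derivatives there are also asymptotic to each other. If $k\to\infty$, the claim follows from Lemma 3.4.

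If $k$ is fixed, Corollary 1.4(i) gives $Z_k/Z_k^\circ\sim\gamma(0)$. Moreover, $K-K^\circ=h-\log\kappa=o(1)$ at both saddle points, so $\Lambda(t)-\Lambda^\circ(t)\to0$. The claim follows in this case too.

**Step 4: If $kD/\ell$ is bounded away from zero, then $\mathcal R_k\to0$.** Here $k\to\infty$. Use the two-state saddle point, for which $\zeta\ge k/(2\ell)\ge c/D$. Apply (3.5) and $Z_k^z\le C\zeta$ to the true family, and Lemma 3.4 to the two-state family. With (5.2) and $\sigma>0$, this gives
$$\mathcal R_k\le C\sqrt k\,\Big(\frac{\gamma(0)\,q(z)\,(1+C\zeta)^2}{\kappa}\Big)^k.$$
Since $b_j-E\ge c$ and $\sum_j(b_j-E)^{-1}=D+O(1)$, we have
$$-(\log q)'(z)=\sum_j\frac1{b_j-E+\zeta}\ge\frac{cD}{1+\zeta}.$$
Thus $q(z)(1+C\zeta)^2\le q(-E)(1+\zeta)^{-cD}$ for small $\varepsilon$. Since $\gamma(0)q(-E)\sim\kappa$ and $\zeta\geq c/D$, we obtain $\mathcal R_k\le C\sqrt k\,e^{-ck}\to0$.

**Step 5: Normalization.** Summing the Laplace transforms gives
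$$\sum_{k\text{ odd}}\kappa^kM_k(\ell)=\frac\kappa\Omega\,e^{-\Delta\ell/2}\sinh(\Omega\ell)=\kappa\ell\,e^{-\Delta\ell/2}\prod_{i\ge1}\Big(1+\frac{\Omega^2\ell^2}{\pi^2i^2}\Big).\tag{5.6}$$
Each factor of the product is affine in $\kappa^2$. Hence, under $\Pi$, the variable $(k-1)/2$ is a sum of independent Bernoulli variables with parameters
$$\frac{\kappa^2\ell^2}{\pi^2i^2+\Omega^2\ell^2},\qquad i\ge1.\tag{5.7}$$
Their sum is
$$\frac{\kappa^2}{2\Omega^2}\big(\Omega\ell\coth(\Omega\ell)-1\big)=\frac{\rho\ell}2+O(\kappa^2/\Omega^2).$$
It follows that $\mathbb E_\Pi(k-\rho\ell)^2\le C(1+\rho\ell)$. Thus $D(k-\rho\ell)^2/\ell\to0$ in $\Pi$-probability.

Whenever $D(k-\rho\ell)^2/\ell\to0$, we also have $kD/\ell\to0$, because $D/\ell$ and $\rho D$ tend to zero. Steps 3 and 4 and (5.5) therefore show that $\sup_k\mathcal R_k\le1+o(1)$, and that
$$\mathcal R_k\to1\quad\Longleftrightarrow\quad D(k-\rho\ell)^2/\ell\to0 .$$
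In particular,
$$\mathbb E_\Pi|\mathcal R_k-1|\to0.\tag{5.8}$$
Since $\mu(N=k)=\Pi(k)\mathcal R_k/\sum_j\Pi(j)\mathcal R_j$, this proves (ii), and it proves (i) for $\ell\ge D^2$. For $\ell\le D^2$, both laws concentrate on $k=1$, by Corollary 1.4(ii) and (5.7). ∎

**Remark 5.1.** If $\omega_-<\omega_+$, the parameters (5.7) are at most $\kappa^2/\Omega^2\to0$. The total variation distance between a sum of independent Bernoulli variables and the Poisson law with the same mean is at most the largest parameter [BH84]. So $(N-1)/2$ is close in total variation to a Poisson variable of mean $\rho\ell/2$, uniformly in $\ell$.

**Proof of Theorem 1.6.** Now $\Delta=0$, and we drop the signs on $F,G,w,R$. Recall that $\tilde f=e^{Ex}f$. Since $\gamma(0)=w$, (5.6) and (5.8) give
$$\tilde Z(\ell)\sim w\,e^{\sigma\ell}\sinh(\rho\ell)\qquad(\ell\gg D).\tag{5.9}$$
Let $Y$ have density $Q^z$ with $z=-E$, and put $\lambda_*=wq(-E)=e^{h(0)}$. By (5.1) and (5.4), $\lambda_*=\rho(1+O(\rho D))$. By (3.3),
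$$\tilde G\ge w,\qquad\tilde F(x)=\lambda_*\,\mathbb E\big[\mathbf 1_{Y<x}\,(1+R(x-Y))\big].\tag{5.10}$$

**Step 1: Sufficiency.** Suppose $\rho^2D\ell\to0$, so that $\sigma\ell\to0$. On ordered configurations of $k$ points, $\mathcal P$ has density $\rho^k/\sinh(\rho\ell)$. By Lemma 3.1, (5.9) and (5.10), the density of the layer positions relative to $\mathcal P$ is at least
$$(1-o(1))\Big(1-C\rho Dk-\sum_{j=1}^k\mathbb P(Y\ge\tau_j-\tau_{j-1})\Big).$$
Under $\mathcal P$, given $k$, each spacing has density at most $k/\ell$. The sum therefore has conditional mean at most $k^2\,\mathbb EY/\ell\le CDk^2/\ell$. Since $\mathbb E_{\mathcal P}k^2\le C(1+\rho^2\ell^2)$, the total variation distance is at most
$$o(1)+C\big(\rho D+D/\ell+\rho^2D\ell\big)\to0.$$

**Step 2: Necessity.** Suppose $\rho^2D\ell\ge\alpha>0$ along a subsequence. Then $\rho\ell\to\infty$. Let $j_0=\lfloor\alpha/(2\rho D)\rfloor\le\rho\ell/2$, and let $\mathcal A$ be the event that $\tau_j-\tau_{j-1}\le D/2$ for some $2\le j\le\min(j_0,N)$.

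Conditioning on parity changes the law of a Poisson process on $[0,3\ell/4]$ by a density $1+o(1)$. That interval contains the first $j_0$ points with probability tending to one. Hence $\mathcal P(\mathcal A)\to1-e^{-\alpha/4}$.

On the other hand, (5.10), Lemma 3.3(ii) and Chebyshev's inequality give
$$\tilde F\le C\rho,\qquad\int_0^{D/2}\tilde F\le C\rho D\,\mathbb P(Y\le D/2)\le C\rho/D.$$
Using (4.5) on $[0,D^2]$ and (5.9) beyond it, we also get $\int_0^\ell\tilde Z\le C\tilde Z(\ell)/\rho$. For every $j\ge2$, Lemma 3.1 now yields
$$\mu\big(N\ge j,\ \tau_j-\tau_{j-1}\le D/2\big)\le\frac{\big((\tilde F\mathbf 1_{[0,D/2]})*\tilde F*\tilde Z\big)(\ell)}{\tilde Z(\ell)}\le\frac{C\rho}D .$$
Thus $\mu(\mathcal A)\le Cj_0\rho/D\to0$, and the total variation distance stays bounded away from zero. ∎

## 6. Proofs of the lemmas

### 6.1. The deterministic lemmas

**Proof of Lemma 2.1.** We have
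$$W'=\int_{-1}^1(2(V+p))^{-1/2},\qquad W''=-\int_{-1}^1(2(V+p))^{-3/2},\qquad W'''=3\int_{-1}^1(2(V+p))^{-5/2}.$$
The bounds on $W''$ and $W'''$ follow from $V\asymp(1-|u|)^2$ on $[-1,1]$. Rescaling by $\sqrt p$ near the two wells gives $p|W''(p)|\to1/\omega$ as $p\downarrow0$.

Fix a small $\delta>0$. As $p\downarrow0$, the contribution of $[0,1-\delta]$ to $W'$ tends to
$$m^{-1}(1-\delta)=\omega_+^{-1}\log(A_+/\delta)+o_{\delta\downarrow0}(1).$$
On $[1-\delta,1]$, replacing $2V$ by $\omega_+^2(1-u)^2$ changes the integrand by $O(1)$. This interval therefore contributes $\omega_+^{-1}\operatorname{arsinh}(\omega_+\delta/\sqrt{2p})+O(\delta)$. Letting $p\downarrow0$ and then $\delta\downarrow0$, the total on $[0,1]$ is $(2\omega_+)^{-1}\log(2\omega_+a_+/p)+o(1)$. Adding the analogous term for $[-1,0]$ gives $W'-\bar W'\to0$. Hence $W-\bar W=o(p)$.

Finally,
$$\tfrac12(u')^2+V\ge u'\sqrt{2(V+p)}-p,$$
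with equality when $u'=\sqrt{2(V+p)}$. The solution of this equation goes from $-1$ to $1$ in length $W'(p)$, which decreases from $\infty$ to $0$ as $p$ increases. This proves the formula for $\mathcal E$, with $W'(p(t))=t$. Then $\mathcal E'=-p$ and $\mathcal E''=1/|W''(p)|$, and the remaining assertions follow. ∎

**Proof of Lemma 2.2.** We use the localization argument of [Si83]. Choose a partition $\chi_-^2+\chi_0^2+\chi_+^2=1$ on the scale $\varepsilon^{2/5}$, with $\chi_\pm$ equal to one near $\pm1$. As quadratic forms,
$$H=\sum_i\chi_iH\chi_i-\frac\varepsilon2\sum_i(\chi_i')^2,$$
and the last term is $O(\varepsilon^{1/5})$. On the support of $\chi_\pm$, the potential $V/\varepsilon$ differs from its quadratic approximation by $O(\varepsilon^{1/5})$. On the support of $\chi_0$, it exceeds $c\varepsilon^{-1/5}$.

The min-max principle gives the lower bound by comparison with two harmonic oscillators. An oscillator centred at an endpoint of $I$ lives on a half-line with a Dirichlet condition, so it retains only its odd levels. Using the corresponding Hermite functions, multiplied by $\chi_\pm$, as trial functions gives the upper bound. ∎

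**Proof of Lemma 2.3.** (i) Put $P=2(V+\varepsilon z)/\varepsilon^2$, so that $\vartheta_z''=P\vartheta_z$. In the variable $\xi=\int_{-1}^u\sqrt P$, the function $P^{1/4}\vartheta_z$ solves $Y_{\xi\xi}=(1+\varphi)Y$, with $\varphi=-P^{-3/4}(P^{-1/4})''$. Since $V'^2\le CV$ on $[-1,1]$,
$$\int|\varphi|\,d\xi=\int_{-1}^1P^{-1/4}|(P^{-1/4})''|\,du\le C\varepsilon\int_{-1}^1(V+\varepsilon z)^{-3/2}\,du\le C/z .$$
By variation of constants, $y=2P(-1)^{1/4}e^{-\xi}Y$ satisfies
$$y(\xi)=1-e^{-2\xi}+\frac12\int_0^\xi\big(1-e^{-2(\xi-s)}\big)\varphi(s)y(s)\,ds .$$
Gronwall's inequality gives $y=1-e^{-2\xi}+O(1/z)$. At $u=1$ we have $\xi=W(\varepsilon z)/\varepsilon\ge\sqrt z$, and $P(\pm1)=2z/\varepsilon$. Hence
$$\vartheta_z(1)=\tfrac12\sqrt{\varepsilon/(2z)}\;e^{W(\varepsilon z)/\varepsilon}\,(1+O(1/z)),$$
which is the claim for $q$.

For $\bar q$, replace $E_\pm$ by $\omega_\pm/2$. When $\varepsilon z$ is bounded, this changes $\log\bar q$ by $O(\varepsilon^{1/5}|\log\varepsilon|)$. Then apply Stirling's formula in the form $\Gamma(s+\frac34)=\sqrt{2\pi}\,s^{s+1/4}e^{-s}(1+O(1/s))$, with $s=z/(2\omega_\pm)$.

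(ii) By (2.1), $(\log q)''=\sum_j(b_j+z)^{-2}$ is decreasing. For $z\ge C$, part (i) and Lemma 2.1 therefore give
$$\tfrac1{16}\#\{j:b_j\le z\}\le z^2(\log q)''(3z)\le\log q(z)-2\log q(2z)+\log q(3z)\le Cz .$$
Together with $b_1\geq c$, this shows that $b_j\ge cj$ uniformly in $\varepsilon$. By Lemma 2.2 and dominated convergence,
$$(\log q)''(z)\to\sum_\pm\sum_{i\ge0}\big(z+\omega_\pm(2i+\tfrac32)\big)^{-2}$$
locally uniformly. The series for $(\log\Gamma)''$ shows that $(\log\bar q)''$ has the same limit. Consequently
$$\log(q/\bar q)=\alpha_\varepsilon+\alpha_\varepsilon'z+o(1)\qquad\text{locally in }C^2,$$
for some constants $\alpha_\varepsilon,\alpha'_\varepsilon$.

For every fixed large $z$, part (i) and $W(p)-\bar W(p)=o(p)$ give $\limsup|\alpha_\varepsilon+\alpha_\varepsilon'z|\le C/z$. Using this at $z$ and at $2z$, and then letting $z\to\infty$, we obtain $\alpha_\varepsilon\to0$ and $\alpha'_\varepsilon\to0$. ∎

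### 6.2. The probabilistic lemmas

**Proof of Lemma 3.1.** The points $\tau_j$ are the successive alternating hitting points of $1,-1,1,\dots$. Apply the strong Markov property at these points to Brownian motion weighted by $\exp(-\varepsilon^{-1}\int V)$. This gives the asserted product, with $F_\pm$ the weighted first-passage law from $\pm1$ to $\mp1$. The last segment starts and ends at $1$ and avoids $-1$, so by the Feynman–Kac formula its weight is $G_+$. It remains to show that $F_\pm=Q*G_\pm$.

For $z>0$, let $\psi$ be the positive solution of $(H+z)\psi=0$ that decays at $+\infty$. Optional stopping gives $\hat F_+(z)=\psi(1)/\psi(-1)$. The Wronskian $\vartheta_z'\psi-\vartheta_z\psi'$ equals $\psi(-1)$, so the Green function of $H_++z$ at $(1,1)$ is
$$g_+(z)=\frac2\varepsilon\,\frac{\vartheta_z(1)\psi(1)}{\psi(-1)}.$$
Thus $\hat F_+=qg_+$.

The argument for $F_-$ uses the solution with value $0$ and derivative $-1$ at $u=1$. By constancy of the Wronskian, its value at $-1$ is $\vartheta_z(1)$. Hence $\hat F_-=qg_-$, with the same $q$. ∎

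**Proof of Lemma 3.2.** Let $\mathsf b$ be a standard Brownian bridge from $0$ to $0$ on $[0,x]$. Then
$$G_\pm(x)=\frac1{\sqrt{2\pi\varepsilon x}}\,\mathbb E\Big[e^{-\varepsilon^{-1}\int_0^xV(\pm1\pm\sqrt\varepsilon\,\mathsf b)}\;\mathbf 1_{\min\mathsf b>-2/\sqrt\varepsilon}\Big].$$
Fix $T\geq1$. Restricting to a large bound on $\max|\mathsf b|$ and using Taylor's formula, we see that the expectation converges, uniformly for $x\le T$, to
$$\mathbb E\,e^{-\frac12\omega_\pm^2\int_0^x\mathsf b^2}=\Big(\frac{\omega_\pm x}{\sinh\omega_\pm x}\Big)^{1/2}.$$
This identity is Mehler's formula. Hence $G_\pm\sim\bar G_\pm$ uniformly on $(0,T]$.

The eigenfunction expansion writes $G_\pm$ as a sum of exponentials with nonnegative coefficients. For a soft well, Lemma 2.2 gives a spectral gap at least $c$. So $e^{E_\pm x}G_\pm(x)$ is a constant $w_\pm$ plus a nonnegative remainder. For $x\ge1$, the remainder is at most
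$$e^{-c(x-1)}e^{E_\pm}G_\pm(1)\le C\varepsilon^{-1/2}e^{-cx}.$$
For $x\le1$, it is at most $C(\varepsilon x)^{-1/2}$. Letting $\varepsilon\to0$ and then $T\to\infty$ proves (3.3) and the uniform equivalence, and hence (3.2).

If $\omega_+>\omega_-$, Lemma 2.2 shows that the spectrum of $H_+$ lies above $E+2c$, for some $c>0$. For $x\ge T$, both $G_+(x)$ and $\bar G_+(x)$ are then at most $Ce^{-cT}\varepsilon^{-1/2}e^{-(E+c)x}$. Since $E_+-E\asymp1$, this proves (3.2) in the remaining case. ∎

**Proof of Lemma 3.3.** (i) By (3.1),
$$\bar G_\pm(x)\asymp\varepsilon^{-1/2}(1+x^{-1/2})e^{-E_\pm x},\qquad\bar g_\pm\asymp\varepsilon^{-1/2}(\zeta_\pm^{-1}+\zeta_\pm^{-1/2}).$$
Multiplying (3.2) by $e^{-zx}$ and integrating gives $g_\pm\sim\bar g_\pm$. The upper bounds on the tilted densities follow. The lower bound follows from
$$\frac{1+x^{-1/2}}{s^{-1}+s^{-1/2}}\ge s\min\big(1,(sx)^{-1/2}\big)\ge se^{-sx}.$$
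The assertions on moments follow from $\Phi_s(x)\le s(1+(sx)^{-1/2})e^{-csx}$.

The last bound also gives $\int\Phi_s\le C$ and $\Phi_s(x)\le C\sqrt{s/x}$. Therefore
$$(\Phi_\zeta*\Phi_{\zeta+\Delta})(x)\le\frac{\zeta}{1+\sqrt\zeta}\int_0^x\big(1+(x-y)^{-1/2}\big)\Phi_{\zeta+\Delta}(y)\,dy\le C\zeta\,\frac{1+\sqrt{\zeta+\Delta}}{1+\sqrt\zeta}\le C\zeta .$$

(ii) The mean and variance are $-(\log q)'$ and $(\log q)''$, so their bounds follow from Lemma 2.3(ii) and (2.2).

By (2.1), $Q^z$ is the law of a sum of independent exponential variables with rates $b_j+z$. By the Weierstrass product for $\Gamma$, the centred version of $\bar Q^z$ is the law of a sum of independent centred exponential variables with rates $\zeta_\pm+(2i+1)\omega_\pm$, $i\ge0$. For $\zeta\le1$, the two smallest rates in each family are bounded. So both characteristic functions are bounded by $C/(1+\xi^2)$, and both densities are bounded.

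Take a subsequence along which $\zeta$ converges. After a shift by $D$, the two Laplace transforms have the same limit near the origin, by Lemma 2.3(ii). The two laws therefore have the same weak limit. Fourier inversion gives pointwise convergence of the densities, and Scheffé's lemma gives convergence in $L^1$. ∎

**Proof of Lemma 3.4.** Consider a gap with $\zeta_\pm=\zeta$, and let $f$ be the density of $\zeta$ times this gap. In all three families $f$ is decreasing; in the true family this follows from the eigenfunction expansion. Lemma 3.3 gives $f(x)\le Cx^{-1/2}$ and $f\ge c$ on $(0,1]$. These bounds are immediate in the two-state family.

In particular, this scaled gap has mean and variance at least $c$. Hence $\zeta^2K''\ge c$, and $-K'\to\infty$ as $\zeta\downarrow0$. As $z\to\infty$, the limit of $-K'$ is $0$ in the true and two-state families and $-\infty$ in the Toda family. So $z(t)$ exists and is unique.

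Splitting the Fourier integral at $1/|\xi|$ and using the monotonicity of $f$ bounds its characteristic function by $C|\xi|^{-1/2}$. The uniform component on $(0,1)$ bounds it by $1-c\min(1,\xi^2)$. Together, these give the bound $(1+\xi^2)^{-c}$.

In the true and Toda families, a centred layer is a sum of independent centred exponential variables with rates $y_j\ge\zeta$. By concavity of the logarithm, the characteristic function of $\zeta$ times a layer has modulus
$$\prod_j\big(1+\xi^2\zeta^2/y_j^2\big)^{-1/2}\le(1+\xi^2)^{-\frac12\sum_j\zeta^2/y_j^2}=(1+\xi^2)^{-\frac12\zeta^2(\log q)''}.$$
The final bound holds trivially in the two-state family.

Now let $X$ have density $Z_k^z$, with $z=z(t)$. Since $ck\le B\le k\zeta^2(\log q)''+Ck$, the two bounds give
$$|\mathbb E\,e^{i\xi\zeta X}|\le(1+\xi^2)^{-cB}.\tag{6.1}$$
The variable $\zeta X$ has mean $\zeta kt+O(1)$ and variance $B+O(1)$. Its independent summands are the scaled gaps and the scaled exponentials. Their third absolute central moments sum to at most
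$$Ck+Ck\sum_j(\zeta/y_j)^3\le CB.$$
By Lyapunov's theorem, $\zeta(X-kt)/\sqrt B$ converges to a standard Gaussian.

By (6.1), its characteristic function is bounded by $(1+\xi^2/B)^{-cB}\le(1+c\xi^2)^{-1}$ once $cB\ge1$. Fourier inversion and dominated convergence show that its density at zero tends to $(2\pi)^{-1/2}$. Thus $Z_k^z(kt)\sim(2\pi kK''(z))^{-1/2}$, and (3.5) gives (3.6). ∎
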